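\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\calV}{\mathcal{V}}

\title[A short proof of the variational lemma of Bourgain]
{A kernel for multiple frequencies and a short proof of the variational lemma of Bourgain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the multi-frequency Calder\'on Zygmund decomposition of
Nazarov, Oberlin and Thiele and of their variation norm extension of Bourgain's
maximal inequality. The $L^2$ bound comes from one chaining lemma used twice, and
the weak type bound from one explicit kernel. The argument also yields the optimal
dependence on the number of frequencies.
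\end{abstract}

\maketitle

\section{Introduction}

In the classical Calder\'on Zygmund decomposition, the restriction $f_I=f1_I$ of a
function to a stopping interval $I$ is made to have mean zero by subtracting its
average. For operators with singularities at several frequencies
$X=\{\xi_1<\dots<\xi_N\}$, one wants to subtract something of small $L^2$ norm that
removes all of these frequencies at once. Nazarov, Oberlin and Thiele
\cite[Theorem 1.1]{NOT} showed that this can be done. We write $e(t)=e^{2\pi it}$ and
$\hat f(\xi)=\int f(x)e(-\xi x)\,dx$, and $cI$ is the concentric dilate of $I$ by the
factor $c$.

\begin{theorem}\label{cz}
Given $f\in L^1(\R)$ and $\lambda>0$, there are a family $\I$ of disjoint intervals
and a decomposition $f=g+\sum_{I\in\I}b_I$ in which each $b_I$ is supported on $3I$,
each $\hat b_I$ vanishes on $X$, and
\begin{gather}
\sum_{I\in\I}|I|\le N^{1/2}\lambda^{-1}\|f\|_1,\qquad
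\|f_I\|_1\le 2N^{-1/2}\lambda|I|,\label{cz1}\\
\|f_I-b_I\|_2\le 2\lambda|I|^{1/2},\qquad
\|g\|_2^2\le CN^{1/2}\lambda\|f\|_1,\label{cz2}
\end{gather}
with an absolute constant $C$.
\end{theorem}

The proof in \cite{NOT} combines a Whitney covering, an inequality of Borwein and
Erd\'elyi \cite{BE} and the Riesz representation theorem. We use the ordinary dyadic
stopping intervals and the formula $b_I=f_I-\kappa_{|I|}*f_I$, where $\kappa_h$ is an
explicit positive definite kernel.

Most of \cite{NOT} is devoted to an extension of a lemma of Bourgain \cite{B}. To
state it, attach to each dyadic interval $\omega$ a Schwartz function $\phi_\omega$
with $\hat\phi_\omega$ supported on $\omega$, and for integers $k$ put
\[
\Phi_k=\sum_{|\omega|=2^k,\ \omega\cap X\ne\emptyset}\phi_\omega,\qquad
m_k=\hat\Phi_k,\qquad \Delta_k[f]=\Phi_k*f .
\]
The variation seminorm and norm of a sequence are
\[
\|a_k\|_{\tilde V^r}=\sup_{k_0<\dots<k_L}
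\Big(\sum_{i=1}^L|a_{k_i}-a_{k_{i-1}}|^r\Big)^{1/r},\qquad
\|a_k\|_{V^r}=\sup_k|a_k|+\|a_k\|_{\tilde V^r}.
\]
They are always taken in the index $k$. We write $\tilde V^r(H)$ for sequences in a
Hilbert space $H$. Let
\[
D_M=\sup_{\omega,\xi}|\omega|^M|\hat\phi_\omega^{(M)}(\xi)|,\qquad
A_M=D_M+\max_j\|m_k(\xi_j)\|_{V^r}.
\]
Theorem 1.2 of \cite{NOT} asserts that for $1<p\le2<r<q$ and some $M=M(q,r)$,
\begin{equation}\label{old}
\|\Delta_k[f]\|_{L^p(V^q)}\le C_{p,q,r}(1+\log N)
N^{(\frac12-\frac1r)\frac q{q-2}+\frac1p-\frac12}A_M\|f\|_p .
\end{equation}
We prove the following, which contains \eqref{old} with $M=1$.

\begin{theorem}\label{main}
If $1<p\le2<r<q$, then
\[
\|\Delta_k[f]\|_{L^p(V^q)}\le C_{p,q,r}\,N^{\frac1p-\frac1r}A_1\|f\|_p .
\]
\end{theorem}

The power of $N$ is optimal, as we check at the end of the paper.

The maximal version of \eqref{old} for $p=2$ is due to Demeter, Lacey, Tao and Thiele
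\cite{DLTT} and is an input in \cite{NOT}. For separated frequencies, Demeter
\cite{D} bounded the maximal function on $L^p$ by $N^{1/p-1/r+\epsilon}$. The closest
later works are those of Krause \cite{K1,K2} and Zorin-Kranich \cite{Z}. They obtain
powers of $\log N$ on $L^2$ for multipliers without weights, and \cite{Z} shortens the
entropy argument of \cite{NOT}. The papers \cite{K1,K2} also rework the weak type
estimate, using windowed Fourier series and a Schur test.

Two steps account for the brevity of the present proof. First, Lemma \ref{chain}
below handles both the exponential sums and the scales at which clusters of
frequencies merge. It replaces the entropy construction, the separate
Rademacher-Menshov argument, the auxiliary fixed scale estimate and the appeal to
\cite{DLTT}. Second, the bound for the bad functions follows from the $L^2$ theorem
itself, applied to the function $x\kappa_h(x)$. This removes the case distinction
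between scales, the $TT^*$ argument and all derivatives beyond the first. Apart from
textbook facts, we quote only L\'epingle's inequality for averages at a single
frequency, which is used in \cite{NOT} as well.

Section \ref{s:cz} constructs the kernel and proves Theorem \ref{cz}. Section
\ref{s:chain} contains the chaining lemma. Theorem \ref{main} is proved for $p=2$ in
Section \ref{s:two} and for $p<2$ in Section \ref{s:p}. Throughout, $d(\xi)$ is the
distance from $\xi$ to $X$.

\section{The decomposition for multiple frequencies}\label{s:cz}

The next lemma is a Fourier side variant of the dimension count in \cite{BE}. The
same pairing of Bessel's inequality with Plancherel's theorem occurs in the
eigenvalue bound of Li and Yau \cite{LY}.

\begin{lemma}\label{kernel}
For each $h>0$ there is a function $\kappa_h\in L^2(\R)$, supported on $[-h,h]$, with
\[
0\le\hat\kappa_h\le1,\qquad \int\hat\kappa_h=N/h,\qquad
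1-\hat\kappa_h(\xi)\le(2\pi h\,d(\xi))^2 .
\]
In particular $\hat\kappa_h=1$ on $X$ and $\|\kappa_h\|_2^2\le N/h$.
\end{lemma}

\begin{proof}
Consider the unit vectors $e_\xi(x)=h^{-1/2}e(\xi x)1_{[0,h]}(x)$ in $L^2(\R)$. Let
$P$ be the orthogonal projection onto the span of $e_{\xi_1},\dots,e_{\xi_N}$, and let
$v_1,\dots,v_N$ be an orthonormal basis of this span. The function
$\kappa_h=h^{-1}\sum_jv_j*\overline{v_j(-\,\cdot)}$ is supported on $[-h,h]$, and
\[
\hat\kappa_h(\xi)=h^{-1}\sum_j|\hat v_j(\xi)|^2=\|Pe_\xi\|_2^2 .
\]
The middle expression has integral $N/h$, and the last one lies in $[0,1]$. Finally,
for every $j$,
\[
1-\hat\kappa_h(\xi)=\|e_\xi-Pe_\xi\|_2^2\le\|e_\xi-e_{\xi_j}\|_2^2
\le(2\pi h|\xi-\xi_j|)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{cz}]
Let $\I$ consist of the maximal dyadic intervals on which the average of $|f|$
exceeds $N^{-1/2}\lambda$. Then \eqref{cz1} holds, and $f_0=f-\sum_If_I$ is bounded by
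$N^{-1/2}\lambda$ almost everywhere. Set
\[
g_I=\kappa_{|I|}*f_I,\qquad b_I=f_I-g_I,\qquad g=f_0+\sum_Ig_I .
\]
The support and cancellation properties of $b_I$ follow from Lemma \ref{kernel}, as
does
\[
|\langle g_I,g_J\rangle|
\le\int\hat\kappa_{|I|}\hat\kappa_{|J|}|\hat f_I||\hat f_J|
\le N|I|^{-1}\|f_I\|_1\|f_J\|_1 .
\]
Taking $J=I$ gives the first part of \eqref{cz2}. Hence $\|g_I\|_1\le4\lambda|I|$, and
all the series converge absolutely in $L^1$. If $|J|\le|I|$ and
$\langle g_I,g_J\rangle\neq0$, then $J\subset7I$. Therefore, by \eqref{cz1},
\[
\Big\|\sum_Ig_I\Big\|_2^2
\le2\sum_IN|I|^{-1}\|f_I\|_1\sum_{J\subset7I}\|f_J\|_1
\le28N^{1/2}\lambda\|f\|_1 .
\]
Since $\|f_0\|_2^2\le N^{-1/2}\lambda\|f\|_1$, the bound for $g$ follows.
\end{proof}

\section{A variational estimate for orthogonal sums}\label{s:chain}

From now on we fix $2<r<q$, let $C$ depend on $q$ and $r$, and write
\[
B=N^{\frac12-\frac1r}\ge1 .
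\]
We may take $q<\infty$, since the variation norms decrease in $q$. By monotone
convergence we may let $k$ range over a finite interval of integers.

We use two elementary inequalities. One is
$\|a_ka'_k\|_{V^r}\le\|a_k\|_{V^r}\|a'_k\|_{V^r}$. The other states that if the range
of $k$ is split into intervals $K$, then
\begin{equation}\label{split}
\|a_k\|_{V^q}\le4\Big(\sum_K\|a_k\|_{V^q_{k\in K}}^q\Big)^{1/q}.
\end{equation}
Indeed, in any sum of increments, those inside a single $K$ are controlled by the
seminorm on $K$, and at most one of the others starts, and at most one ends, in each
$K$. Splitting into points gives $\|a_k\|_{V^q}\le4\|a_k\|_{\ell^2}$, and the same
holds for $V^r$.

Chaining was brought to this problem by Bourgain \cite{B}. We chain along dyadic
intervals, after the standard change of time that makes a path of finite
$r$-variation H\"older continuous (see \cite[Chapter 5]{FV}).

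\begin{lemma}\label{chain}
Let $j$ run over at most $N$ values. Let $c_{k,j}$ be complex numbers, and let
$u_{k,j}$ be functions in some $L^2(\mu)$ with $u_{k,i}\perp u_{l,j}$ for all $k,l$
and all $i\ne j$. Suppose that the range of $k$ splits into at most $N$ intervals, on
each of which all the $u_{k,j}$ are independent of $k$. Then
\[
\Big\|\sum_jc_{k,j}u_{k,j}\Big\|_{L^2(V^q)}
\le CB\Big(\sum_j\|c_{k,j}\|_{V^r}^2\|u_{k,j}\|_{L^2(V^r)}^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
After discarding zero terms and rescaling, we have $\|u_{k,j}\|_{L^2(V^r)}=1$ for each
$j$ and $\sum_j\|c_{k,j}\|_{V^r}^2=1$. Write $F_k=\sum_jc_{k,j}u_{k,j}$ and
$c_k=(c_{k,j})_j$. Orthogonality gives $\|F_k\|_2\le1$ and, with Minkowski's
inequality in $\ell^{r/2}$,
\[
\|F_k\|_{\tilde V^r(L^2)}^2\le\sum_j\|c_{k,j}u_{k,j}\|_{L^2(\tilde V^r)}^2\le1,\qquad
\|c_k\|_{\tilde V^r(\ell^2)}^2\le\sum_j\|c_{k,j}\|_{\tilde V^r}^2\le1 .
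\]
Number the intervals in the hypothesis from left to right, starting at $0$, and let
$\nu_k<N$ be the number of the one containing $k$. Define the new time
\[
t_k=\frac13\Big(\|F_l\|^r_{\tilde V^r_{l\le k}(L^2)}
+\|c_l\|^r_{\tilde V^r_{l\le k}(\ell^2)}+\frac{\nu_k}N\Big)\in[0,1).
\]
Each of the three summands is nondecreasing in $k$. Since the $r$-th power of the
variation is superadditive,
\begin{equation}\label{holder}
\|F_k-F_l\|_2\le(3|t_k-t_l|)^{1/r},\qquad
\|c_k-c_l\|_{\ell^2}\le(3|t_k-t_l|)^{1/r}.
\end{equation}
If $|t_k-t_l|<1/(3N)$, then $\nu_k=\nu_l$, so $u_{k,j}=u_{l,j}$ for all $j$. In that
case Cauchy-Schwarz gives the pointwise bound
\begin{equation}\label{pointwise}
|F_k-F_l|\le(3|t_k-t_l|)^{1/r}U,\qquad
U=\Big(\sum_j\sup_k|u_{k,j}|^2\Big)^{1/2},
\end{equation}
where $\|U\|_2\le N^{1/2}$.

For $n\ge0$, let $\pi_n(k)$ be the first index $l$ with
$\lfloor2^nt_l\rfloor=\lfloor2^nt_k\rfloor$. Then $\pi_0(k)$ does not depend on $k$,
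and \eqref{holder} shows that $F_{\pi_n(k)}=F_k$ for large $n$. Thus
\[
F_k=F_{\pi_0(k)}+\sum_{n\ge0}\big(F_{\pi_{n+1}(k)}-F_{\pi_n(k)}\big),
\]
and the first term has $L^2(V^q)$ norm at most $1$.

The $n$-th summand depends only on $\lfloor2^{n+1}t_k\rfloor$, so it is a step
function of $k$ with at most $2^{n+1}$ steps. Its values $z_i$ on these steps have the
form $F_k-F_l$ with $|t_k-t_l|<2^{-n}$. By \eqref{split}, its $L^2(V^q)$ norm is at
most $4\|z_i\|_{L^2(\ell^q)}$. From \eqref{holder} we get
\[
\|z_i\|_{L^2(\ell^q)}\le\|z_i\|_{L^2(\ell^2)}\le C2^{n(\frac12-\frac1r)} .
\]
When $2^n\ge3N$, \eqref{pointwise} also gives
$\|z_i\|_{L^2(\ell^\infty)}\le CN^{1/2}2^{-n/r}$, and so by H\"older's inequality
\[
\|z_i\|_{L^2(\ell^q)}
\le\|z_i\|_{L^2(\ell^2)}^{2/q}\|z_i\|_{L^2(\ell^\infty)}^{1-2/q}
\le CN^{\frac12-\frac1q}2^{-n(\frac1r-\frac1q)} .
\]
We sum the first bound over $2^n<3N$ and the second over $2^n\ge3N$. Both geometric
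series are at most $CB$.
\end{proof}

\section{The $L^2$ estimate}\label{s:two}

\subsection{Separated frequencies}

The following transference takes the place of the averaging and absorption argument
in \cite{B,NOT}. It is in the spirit of the sampling principle of Magyar, Stein and
Wainger \cite{MSW}.

\begin{proposition}\label{sep}
Let $s>0$ and let $n_j$ be at most $N$ distinct integers. If $v_{k,j}\in L^2(\R)$ and
$\hat v_{k,j}$ is supported on $[(n_j-2)s,(n_j+2)s]$, then
\[
\Big\|\sum_jv_{k,j}\Big\|_{L^2(V^q)}
\le CB\Big(\sum_j\|v_{k,j}\|_{L^2(V^r)}^2\Big)^{1/2}.
\]
\end{proposition}

\begin{proof}
Dilate so that $s=1$, and fix a Schwartz function $\psi$ with $\hat\psi=1$ on
$[-2,2]$. Then
\[
\sum_jv_{k,j}(x)=\int\psi(t)\sum_jv_{k,j}(x-t)e(n_jt)\,dt .
\]
The function $G(x,t)=\|\sum_jv_{k,j}(x)e(n_jt)\|_{V^q}$ has period $1$ in $t$, so
Minkowski's inequality gives
\[
\Big\|\sum_jv_{k,j}\Big\|_{L^2(V^q)}\le\int|\psi(t)|\,\|G(\cdot,t)\|_2\,dt
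\le C\|G\|_{L^2(\R\times[0,1])}.
\]
For each $x$, apply Lemma \ref{chain} on $[0,1]$ with $c_{k,j}=v_{k,j}(x)$ and
$u_{k,j}(t)=e(n_jt)$. Then square and integrate in $x$.
\end{proof}

\subsection{Arbitrary frequencies}

The result we quote is the form of L\'epingle's inequality proved in
\cite[Section 3]{B}; see also \cite{JKRW,JSW}. It states that for $r>2$,
\[
\Big\|2^k\int_0^{2^{-k}}f(x-t)\,dt\Big\|_{L^2_x(V^r)}\le C_r\|f\|_2 .
\]
The multiplier of this average differs from $1_{[-2^k,2^k]}(\xi)$ by at most
$C\min(2^{-k}|\xi|,2^k/|\xi|)$, which is uniformly square summable in $k$. Estimating
$V^r$ by $\ell^2$, using Plancherel's theorem and modulating, we obtain for each $j$
\begin{equation}\label{lep}
\big\|(1_{[\xi_j-2^k,\xi_j+2^k]}\hat f)^\vee\big\|_{L^2(V^r)}\le C\|f\|_2 .
\end{equation}

\begin{theorem}\label{two}
We have $\|\Delta_k[f]\|_{L^2(V^q)}\le CBA_1\|f\|_2$.
\end{theorem}

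As in \cite{B,DLTT,NOT}, we cut the scales where the frequencies merge. The splitting
into a long and a short part resembles the one used without weights in \cite{K2}.

\begin{proof}
Normalize $A_1=1$ and put $c_{k,j}=m_k(\xi_j)$. All we need to know about the
multipliers is that
\begin{equation}\label{symbol}
\|c_{k,j}\|_{V^r}\le1,\qquad |m_k'|\le2^{-k},\qquad
m_k(\xi)=0\ \text{ if }d(\xi)>2^k .
\end{equation}
Let $\Omega_j$ be the open interval of points closer to $\xi_j$ than to the rest of
$X$, and let $\hat f_j=1_{\Omega_j}\hat f$. Let $S_k$ be the Fourier projection onto
$\{d\le2^k\}$. On functions with spectrum in $\Omega_j$, the operator $S_k$ is the one
in \eqref{lep}.

On $\Omega_j$, the multiplier of $f\mapsto\Delta_k[f]-\sum_ic_{k,i}S_kf_i$ is
$(m_k-m_k(\xi_j))1_{\{d\le2^k\}}$. By \eqref{symbol} this is at most
$2^{-k}d\,1_{\{d\le2^k\}}$ in modulus, which is uniformly square summable in $k$.
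The difference therefore has $L^2(V^q)$ norm at most $C\|f\|_2$, and it remains to
estimate $\sum_jc_{k,j}S_kf_j$.

Let $\rho_j=\sup_{\Omega_j}d$. The sets $\{j:\rho_j>2^k\}$ decrease with $k$, and they
are nonempty because $\rho_1=\infty$. Hence the range of $k$ splits into at most $N$
intervals $K$ on each of which this set is constant. With $\alpha(k)$ the first
element of the interval containing $k$, write
\[
\sum_jc_{k,j}S_kf_j
=\sum_jc_{k,j}S_{\alpha(k)}f_j+\sum_jc_{k,j}(S_k-S_{\alpha(k)})f_j
=:F_k+R_k .
\]

Lemma \ref{chain} applies to $F_k$ with $u_{k,j}=S_{\alpha(k)}f_j$. Since $\alpha$ is
nondecreasing, \eqref{lep} gives $\|u_{k,j}\|_{L^2(V^r)}\le C\|f_j\|_2$. Thus
$\|F_k\|_{L^2(V^q)}\le CB\|f\|_2$.

To treat $R_k$, fix one of the intervals $K=[\alpha,\beta]$ and set
$f_{j,K}=(S_\beta-S_\alpha)f_j$, so that
\[
R_k=\sum_jc_{k,j}S_kf_{j,K}\qquad(k\in K).
\]
If $f_{j,K}\ne0$, then $\rho_j>2^\alpha$, and hence $\rho_j>2^\beta$ by the choice of
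$K$. In this case $\Omega_j$ contains a closed interval of length $2^\beta$ with
$\xi_j$ as an endpoint, and that interval contains a point $n_j2^\beta$ with $n_j$ an
integer. These integers are distinct because the $\Omega_j$ are disjoint. The
spectrum of $f_{j,K}$ lies within $2^\beta$ of $\xi_j$, hence within $2^{\beta+1}$ of
$n_j2^\beta$. Proposition \ref{sep} with $s=2^\beta$, followed by \eqref{symbol} and
\eqref{lep}, yields
\[
\|R_k\|_{L^2(V^q_{k\in K})}^2
\le CB^2\sum_j\|c_{k,j}S_kf_{j,K}\|_{L^2(V^r)}^2
\le CB^2\sum_j\|f_{j,K}\|_2^2 .
\]
The $f_{j,K}$ are the Fourier projections of $f$ onto the pairwise disjoint sets
$\Omega_j\cap\{2^\alpha<d\le2^\beta\}$. Summing over $K$ and using \eqref{split} with
$\ell^q$ estimated by $\ell^2$, we obtain $\|R_k\|_{L^2(V^q)}\le CB\|f\|_2$.
\end{proof}

\section{The $L^p$ estimate}\label{s:p}

Write $\calV[f](x)=\|\Delta_k[f](x)\|_{V^q}$. It suffices to prove the following weak
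type bound. Indeed, Marcinkiewicz interpolation between it and Theorem \ref{two}
gives the constant $C_pA_1B\,(N^{1/2})^{2/p-1}=C_pA_1N^{1/p-1/r}$ on $L^p$, which is
Theorem \ref{main}.

\begin{theorem}\label{weak}
We have $\|\calV[f]\|_{L^{1,\infty}}\le CN^{1/2}BA_1\|f\|_1$.
\end{theorem}

We verify an integral condition on $\Phi_k-\Phi_k*\kappa_h$ of the kind introduced by
Duong and McIntosh \cite{DM}. As in H\"ormander's multiplier theorem \cite{H}, it
follows from a weighted $L^2$ bound.

\begin{proof}
Normalize $A_1=1$. For $h>0$ let $W_h(x)=\|(\Phi_k-\Phi_k*\kappa_h)(x)\|_{V^q}$. We
claim that
\begin{equation}\label{horm}
\int_{|x|\ge h}W_h(x)\,dx\le CN^{1/2}B .
\end{equation}
Multiplication by $x$ obeys the Leibniz rule for convolutions, so
\[
x(\Phi_k-\Phi_k*\kappa_h)
=\big(x\Phi_k-(x\Phi_k)*\kappa_h\big)-\Delta_k[x\kappa_h].
\]
By Theorem \ref{two} and Lemma \ref{kernel}, the last term has $L^2(V^q)$ norm at most
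$CBh\|\kappa_h\|_2\le CB(Nh)^{1/2}$. The first term has Fourier transform of modulus
$|m_k'|(1-\hat\kappa_h)/2\pi$, supported on the set $\{d\le2^k\}$ of measure at most
$2N2^k$. By \eqref{symbol} and Lemma \ref{kernel}, its squared $L^2(\ell^2)$ norm is at
most
\[
C\sum_kN2^{-k}\min\big(1,(2^kh)^4\big)\le CNh .
\]
Altogether $\|xW_h\|_2\le CB(Nh)^{1/2}$, and \eqref{horm} follows by Cauchy-Schwarz,
since $\int_{|x|\ge h}x^{-2}\,dx=2/h$.

Now decompose $f$ at height $\lambda$ as in Section \ref{s:cz}, and let
$E=\bigcup_I3I$. Since $b_I=f_I-\kappa_{|I|}*f_I$, we have
$\calV[b_I]\le W_{|I|}*|f_I|$ pointwise. As $|x-y|\ge|I|$ for $x\notin E$ and
$y\in I$, \eqref{horm} gives
\[
\int_{E^c}\calV[b_I]\le CN^{1/2}B\|f_I\|_1 .
\]
The series $\sum_Ib_I$ converges in $L^1$ and each $\Phi_k$ is bounded, so
$\calV[f]\le\calV[g]+\sum_I\calV[b_I]$. Theorems \ref{cz} and \ref{two} now show that
\begin{align*}
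|\{\calV[f]>2B\lambda\}|
&\le|E|+\frac{\|\calV[g]\|_2^2}{(B\lambda)^2}
+\frac1{B\lambda}\sum_I\int_{E^c}\calV[b_I]\\
&\le CN^{1/2}\lambda^{-1}\|f\|_1 .\qedhere
\end{align*}
\end{proof}

\begin{remark}
To see that the power of $N$ in Theorem \ref{main} is optimal, take
$\xi_j=j+\frac13$ and a smooth $\chi$ supported on $[-\frac14,\frac14]$ and equal to
$1$ on $[-\frac18,\frac18]$. For $-N\le k\le-1$ and $\omega$ the dyadic interval of
length $2^k$ containing $\xi_j$, set
\[
\hat\phi_\omega(\xi)=N^{-1/r}e(jk/N)\chi(2^{-k}(\xi-\xi_j)),
\]
and let all other $\phi_\omega$ vanish. The supports are admissible because $\xi_j$
has distance at least $|\omega|/3$ from the endpoints of $\omega$, and $A_1\le C$.
Fix a Schwartz function $\eta\ne0$ with spectrum in $[-\frac18,\frac18]$, and let
$f(x)=\eta(2^{-N}x)\sum_je(\xi_jx)$. Then $\|f\|_p\le C_p2^{N/p}N^{1-1/p}$, while for
$-N\le k\le-1$
\[
|\Delta_k[f](x)|=N^{-1/r}|\eta(2^{-N}x)|\,\Big|\sum_je(j(x+k/N))\Big| .
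\]
For each $x$ there is such a $k$ with $x+k/N$ within $1/(2N)$ of an integer, and then
the last sum has modulus at least $2N/\pi$. Hence even $\sup_k|\Delta_k[f]|$ has $L^p$
norm at least $c_pN^{1/p-1/r}\|f\|_p$.
\end{remark}

\end{document}
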